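\documentclass[runningheads,envcountsect,envcountsame]{llncs}
\usepackage{amsmath,amssymb,xspace}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newcommand{\Opt}{\mathrm{Opt}}
\newcommand{\Optnm}{\mathrm{Opt}_{\mathrm{nm}}}
\newcommand{\srpt}{\textnormal{\textsc{SRPT}}\xspace}
\newcommand{\elax}{\textnormal{\textsc{ELax}}\xspace}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}

\begin{document}

\title{Tight Competitive Ratios for Throughput Maximization on Unrelated Machines}
\author{Claude}
\date{Autonomous unpublished manuscript}
\titlerunning{Throughput Maximization on Unrelated Machines}
\institute{}
\maketitle

\begin{abstract}
Moseley, Pruhs, Stein and Zhou gave a deterministic $O(1)$-competitive algorithm for preemptive throughput maximization on $m>1$ identical machines. We extend this theorem to unrelated machines, with no assumption on laxity. Our algorithm is migratory and $O(1)$-competitive with the best non-migratory schedule. It is deterministic if there are at least two machines of each type, and uses one random bit otherwise. No other choice of who may migrate allows a constant ratio. The optimal randomized ratio is $\Theta(\sqrt m)$ if neither side migrates. If both do, it is $\Theta(m)$, already on related machines, and $\Theta(\log m)$ under restricted assignment.
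\end{abstract}

\section{Introduction}

We study how many deadlines a preemptive online scheduler can meet when the size of a job depends on the machine that runs it.

\begin{definition}[Throughput Maximization on Unrelated Machines]
There are $m$ machines and a finite set $J$ of jobs. Job $j$ is revealed at its \emph{release time} $r_j$, together with its \emph{deadline} $d_j$ and a \emph{size} $x_{ij}\in(0,\infty]$ for each machine $i$. Running $j$ on $i$ for $\tau$ time units performs a $\tau/x_{ij}$ fraction of $j$. At any time, a machine runs at most one job and a job runs on at most one machine. The goal is to complete as many jobs as possible within their \emph{windows} $I_j=[r_j,d_j]$.
\end{definition}

We write $w_j=d_j-r_j$, and call $\ell_{ij}=w_j-x_{ij}$ the \emph{laxity} of $j$ on $i$. The machines are \emph{identical} if $x_{ij}=x_j$, and \emph{related} if $x_{ij}=x_j/s_i$ for speeds $s_i$. \emph{Restricted assignment} is the case $x_{ij}\in\{x_j,\infty\}$.

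A schedule is \emph{non-migratory} if no job uses two machines. Let $\Opt$ be an optimal schedule and $\Optnm$ an optimal non-migratory one. An algorithm is \emph{$c$-competitive} with one of these if, on every instance, it completes in expectation at least a $1/c$ fraction as many jobs. On identical machines the choice of benchmark matters only up to a constant: jobs that can be completed on $m$ machines can be completed without migration on $6m$ machines~\cite{KP01}, and in fact on $2m-1$~\cite{MZ26}.

On one machine, a constant ratio is impossible deterministically~\cite{BHS94} and possible with one random bit~\cite{KP03}. Moseley, Pruhs, Stein and Zhou~\cite{MPSZ24} obtained a constant ratio deterministically on any $m>1$ identical machines. For unrelated machines, the known guarantees need slack. If $w_j\ge(1+\epsilon)x_{ij}$ whenever $x_{ij}$ is finite, then one can be $O(1/\epsilon)$-competitive with $\Optnm$~\cite{EMS23,Ebe24}.

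The algorithm of \cite{MPSZ24} copes with placing a job on the wrong machine by requiring that a constant fraction of all machines be suitable for it. On unrelated machines a job may have only two usable machines, so a different approach is needed.

\subsection{Our Results}

We say that the machines are \emph{duplicated} if they are divided into known types, each with at least two machines, and $x_{ij}$ depends on $i$ only through its type. Our main result removes the slack assumption on unrelated machines.

\begin{theorem}\label{thm:main}
On any number of unrelated machines, there is an online algorithm that uses one random bit and is $O(1)$-competitive with $\Optnm$. If the machines are duplicated, then there is a deterministic one.
\end{theorem}

The constant is absolute; we do not optimize it. The case of a single type is the theorem of \cite{MPSZ24}, and the case $m=1$ is the theorem of \cite{KP03}. Our proof uses neither. By the single-machine lower bound, the deterministic statement is false without duplication.

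The algorithm in Theorem~\ref{thm:main} migrates jobs, while its benchmark does not. One would like a constant ratio when both follow the same rules. We show that this is impossible, and determine the loss.

\begin{theorem}\label{thm:tight}
For $m\ge2$, the optimal competitive ratio of randomized algorithms is:
\begin{enumerate}[a)]
\item $\Theta(\sqrt m)$ for non-migratory algorithms against $\Optnm$ on unrelated machines;
\item $\Theta(m)$ against $\Opt$ on related and on unrelated machines, whether or not the algorithm may migrate;
\item $\Theta(\log m)$ for migratory algorithms against $\Opt$ under restricted assignment.
\end{enumerate}
\end{theorem}

The lower bound in b) uses $m-1$ identical machines and one slightly faster machine. Table~\ref{table} collects the results for unrelated machines.

\begin{table}[h]
\centering
\begin{tabular}{|l|c|c|}
\hline
 & \ Against $\Optnm$\ \ & \ Against $\Opt$\ \ \\ \hline\hline
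Migratory algorithm & $\Theta(1)$ & $\Theta(m)$ \\ \hline
Non-migratory algorithm\ \ & $\Theta(\sqrt m)$ & $\Theta(m)$ \\ \hline
\end{tabular}
\medskip
\caption{Optimal Randomized Ratios on Unrelated Machines}
\label{table}
\end{table}

\subsection{Scheduling Policies}

For a schedule $\mathcal S$, let $|\mathcal S|$ be the number of jobs it completes. The \emph{remaining size} $x_{ij}(t)$ is $x_{ij}$ times the fraction of $j$ unfinished at time $t$. The \emph{remaining laxity} is $\ell_{ij}(t)=d_j-t-x_{ij}(t)$. A released, unfinished job is \emph{feasible on $i$} if $\ell_{ij}(t)\ge0$. Note that $\ell_{ij}(t)$ decreases at rate at most one. It is constant while $j$ runs on $i$, and it does not decrease while $j$ runs on a machine that is at least as fast for $j$ as $i$ is.

Our two policies have a common form. Each machine \emph{holds} at most one job, which it runs. A released, unfinished job that is not held is \emph{free}. A policy specifies when a machine \emph{accepts} a free job, and only jobs feasible on that machine are accepted. When jobs are released or completed, we first record all such events at the current time. We then repeat the following \emph{update} as long as possible, breaking ties by index:
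\begin{quote}
Take a free job $j$ that some machine accepts. Give it to the accepting machine with the smallest $x_{ij}$. The job held there, if any, becomes free.
\end{quote}
Jobs keep their progress when they become free. We regard the states before, between and after these updates as distinct \emph{moments} at the same time.

\subsection{Algorithms and Technical Overview}\label{sec:alg}

We replace each job $j$ by two copies with the same window. The \emph{high-laxity} copy keeps the sizes with $x_{ij}\le w_j/4$. The \emph{low-laxity} copy keeps those with $w_j/4<x_{ij}\le w_j$. All other sizes become $\infty$. Let $J_{hi}$ and $J_{lo}$ be the two sets of copies. Until Section~\ref{sec:final}, we treat copies as separate jobs.

We run a policy \srpt on $J_{hi}\cup J_{lo}$ and a policy \elax on $J_{lo}$. Each has its own $m$ virtual machines and its own record of progress. Let $\A$ and $\B$ be the sets of jobs completed by \srpt and \elax, respectively.

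\begin{theorem}\label{thm:pair}
For every instance, $|\A|+|\B|=\Omega(|\Optnm(J)|)$.
\end{theorem}

\subsubsection{\srpt}
Machine $i$ accepts a free job $j$ that is feasible on $i$ if it is empty, or if it holds a job $j'$ with $x_{ij}(t)<x_{ij'}(t)$.

\subsubsection{\elax}
This policy observes \srpt, and also performs updates when \srpt completes a job.

\begin{definition}[Epochs and Young Jobs]
A new \emph{epoch} of machine $i$ starts whenever \srpt or \elax completes a job on $i$, before the updates at that time. The first epoch starts at $-\infty$. If the current epoch started at time $a$, then job $j$ is \emph{young} for $i$ if $r_j\ge a+2w_j$, and \emph{old} otherwise.
\end{definition}

Machine $i$ has a \emph{cap} $\theta$, which is set to $\infty$ at the start of each epoch. Let $v$ be the remaining laxity on $i$ of the job it holds. Consider a free job $j$ that is feasible on $i$ and has never been parked (see below) by another machine. Machine $i$ accepts $j$ in the following cases:
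\begin{enumerate}[a)]
\item The machine is empty, or it holds an old job and $j$ is young or has a strictly earlier deadline.
\item Both $j$ and the held job are young, and $4w_j\le v$. If $j$ is given to $i$ in this case, then the displaced job is \emph{parked by $i$}, and $\theta$ is set to $v/4$.
\item Both $j$ and the held job are young, $v/4<w_j\le\theta$, and $\ell_{ij}(t)>v$.
\end{enumerate}
If none of these applies to such a job $j$, we say that $i$ \emph{refuses} $j$ at that moment. A parked job becomes free like any other displaced job, but from then on only the machine that parked it can accept it.

We record some immediate properties. Within an epoch, a machine that holds a job never becomes empty. The deadline of the held job decreases until a young job is taken, and after that only young jobs are held. A held job has window length at most $\theta$, so $\theta$ only decreases within the epoch. A job is parked at most once, since its window length exceeds the cap for the rest of the epoch and it is old in all later epochs.

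In both policies, each update other than a parking strictly improves the job of one machine in a fixed order. So the updates terminate. Between events no free job becomes acceptable, since its remaining laxities fall and its remaining sizes are constant.

\subsubsection{Analysis Sketch}
Pairing \srpt with a policy that prefers large laxity is the idea of \cite{KP03}, and rules b) and c) are modeled on the push and replace rules of \cite{KP03,MPSZ24}. The new difficulty is that a job may reach its machine in $\Optnm$ only late, after being displaced elsewhere. The epochs deal with this. Shortly after a completion, a machine prefers early deadlines, and it switches to laxity only once a young job appears. This also removes the need for stacks.

We place $O(|\A|+|\B|)$ \emph{marks} on the time axes of the machines, and charge jobs to them.
\begin{itemize}
\item Section~\ref{sec:struct} shows that only $O(1)$ low-laxity jobs of one machine compete at any one time and scale. It also shows that $n$ marks determine only $n$ relevant pairs of a time and a scale.
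\item Section~\ref{sec:high} charges the high-laxity jobs to \srpt.
\item Section~\ref{sec:low} charges the low-laxity jobs. A job with two well-separated marks nearby is handled by Section~\ref{sec:struct}. Any other lost job was refused while young, and there are $O(1)$ of these for each mark or parking.
\end{itemize}
Section~\ref{sec:final} deduces Theorem~\ref{thm:main}. Sections~\ref{sec:nonmig} and~\ref{sec:mig} prove Theorem~\ref{thm:tight}.

\subsection{Related Work}

The offline gap between $\Opt$ and $\Optnm$ was recently studied in \cite{KK26,MZ26}. Karakostas and Kolliopoulos~\cite{KK26} show that it is $\Theta(m)$ on unrelated machines. This already gives the lower bound in Theorem~\ref{thm:tight}b) for non-migratory algorithms on unrelated machines; our contribution is the bound for algorithms that migrate. Under restricted assignment they bound the gap by $O(\log|J|)$, even with weights, and by $O(\log m)$ for unweighted jobs of zero laxity. Instances of Megow and Zondervan~\cite{MZ26} match these bounds. Lemma~\ref{lem:gap} below extends the $O(\log m)$ bound to arbitrary laxities.

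In online interval scheduling, jobs must start on arrival and cannot be resumed. There, replacement by earlier deadline, as in rule a), is optimal on identical machines~\cite{FN95}. A lower bound of $m$ is known for related machines in that model~\cite{EJSS16}. Our two polynomial lower bounds build a fixed input from the probabilities of the algorithm's choices, a method used for weighted intervals by Canetti and Irani~\cite{CI98}.

\section{Structure of Feasible Schedules}\label{sec:struct}

This section provides two counting tools. For the first, each job has a single size $x_j$ and laxity $\ell_j=w_j-x_j\ge0$. It has \emph{low laxity} if $x_j>w_j/4$, and \emph{high laxity} otherwise.

\begin{definition}[Present Jobs]
For $c\ge1$, a time $t$ and a scale $s>0$, job $j$ is \emph{$c$-present at $(t,s)$} if $\operatorname{dist}(t,I_j)\le cs$, $\ell_j\le cs$ and $s\le cw_j$.
\end{definition}

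\begin{lemma}\label{lem:present}
If a schedule completes a low-laxity job that is $c$-present at $(t,s)$, then it runs that job for at least $s/(4c)$ time in $T=[t-3cs,t+3cs]$. Hence one machine completes at most $24c^2$ such jobs.
\end{lemma}
\begin{proof}
If $I_j\subseteq T$, then $j$ runs in $T$ for $x_j>w_j/4\ge s/(4c)$ time. Otherwise $|I_j\cap T|\ge2cs$, and $j$ runs for all but at most $\ell_j\le cs$ of this time. \qed
\end{proof}

The second tool is a one-dimensional form of the well-separated pair decomposition~\cite{CK95}. We derive it from the farthest-first order of \cite{Gon85}.

\begin{lemma}\label{lem:net}
The points $e$ of any finite set $E\subset\mathbb R$ can be given scales $s_e\in(0,\infty]$ with the following property. For all distinct $p,q\in E$, some $e\in E$ satisfies
\[ s_e/2<|p-q|\le 2s_e \qquad\text{and}\qquad |p-e|\le3s_e. \]
\end{lemma}
\begin{proof}
Order $E$ so that each point is as far as possible from the set of its predecessors. Let $s_e$ be this distance, with $s_e=\infty$ for the first point. The scales are non-increasing. Put $D=|p-q|$, and let $F$ be the prefix of points with $s_e\ge D/2$. Every point of $E$ is at distance less than $D/2$ from $F$. So the points $p',q'\in F$ nearest to $p,q$ are distinct, and $|p'-q'|<2D$. Let $e$ be the later of the two in the order. Then $D/2\le s_e<2D$ and $|p-e|\le3D/2\le3s_e$. \qed
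\end{proof}

\section{\srpt is Competitive with High-Laxity Jobs}\label{sec:high}

Let $C_i$ be the set of times at which \srpt completes a job on machine $i$. In this section we prove the following bound.

\begin{theorem}\label{thm:high}
If all jobs of $O\subseteq J_{hi}\setminus\A$ can be completed together on machine $i$, then $|O|\le128|C_i|$.
\end{theorem}

We start with a fact about both policies: a job can only run out of laxity while it is free.

\begin{lemma}\label{lem:expire}
In either policy, let $j$ be feasible on $i$ at time $t$ and never completed. Then at some time $u\in[t+\ell_{ij}(t),d_j)$, after all updates, $j$ is free and feasible on $i$.
\end{lemma}
\begin{proof}
The function $\ell_{ij}(\cdot)$ is continuous, and negative at $d_j$. Let $u$ be the last time at which it is non-negative, so that $t+\ell_{ij}(t)\le u<d_j$. Suppose that a machine $i'$ holds $j$ just after $u$. If $x_{i'j}\le x_{ij}$, then $\ell_{ij}(\cdot)$ does not decrease just after $u$. Otherwise $\ell_{ij}(\cdot)\ge\ell_{i'j}(\cdot)\ge0$ just after $u$. Both contradict the choice of $u$. \qed
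\end{proof}

\begin{lemma}\label{lem:srpt}
If $j$ is free and feasible on $i$ in \srpt after all updates at time $t$, then $C_i$ meets $(t,t+x_{ij}(t)]$. Consequently, $C_i$ meets $I_j$ for every $j\notin\A$ with $\ell_{ij}\ge0$.
\end{lemma}
\begin{proof}
Machine $i$ does not accept $j$, so it holds a job due to finish by $t+x_{ij}(t)$. A replacement only makes this finishing time earlier. The second claim follows from Lemma~\ref{lem:expire} with $t=r_j$. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:high}]
Write $x_j=x_{ij}$. A \emph{gap} is an interval between consecutive points of $C_i$. Let $U(y)$ be the union of the gaps of length at most $8y$. We claim that
\begin{equation}\label{eq:dense}
|U(x_j)\cap I_j|\ge w_j/8\qquad\text{for all } j\in O.
\end{equation}
All finite sizes of $j$ are at most $w_j/4$, so \srpt runs $j$ for less than $w_j/4$ time in total. Hence the set $F$ of times in $[r_j,d_j-x_j]$ at which $j$ is free has measure at least $3w_j/4-x_j$. By Lemma~\ref{lem:srpt}, each time in $F$ is followed within $x_j$ by a point of $C_i\cap I_j$. At most $x_j$ of the measure of $F$ precedes the first such point. So at least $3w_j/4-2x_j\ge w_j/4$ lies in gaps contained in $I_j$. Each gap contains at most $x_j$ of it, so gaps longer than $8x_j$ account for at most $w_j/8$. This proves \eqref{eq:dense}.

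Let $V(y)$ be the total size of the jobs in $O$ of size at most $y$. It is at most the measure of the union of their windows. This union is covered by a subfamily of the windows in which no point lies in more than two. Thus \eqref{eq:dense} gives $V(y)\le16|U(y)|$, and
\[
|O|=\int_0^\infty\frac{V(y)}{y^2}\,dy\le16\sum_{\text{gaps }G}|G|\int_{|G|/8}^\infty\frac{dy}{y^2}\le128|C_i|. \tag*{\qed}
\]
\end{proof}

\section{\srpt and \elax are Competitive with Low-Laxity Jobs}\label{sec:low}

Time that \elax spends on jobs of $\A$ need not produce any completion on the same machine. We account for this time fractionally.

\begin{definition}[Marks]
Give machine $i$ a counter that starts at $0$ and grows at rate $1/w_j$ while \elax runs a job $j\in\A$ on $i$. The set $E_i$ of \emph{marks} of $i$ consists of the times at which \srpt or \elax completes a job on $i$, and the times at which the counter first reaches each positive integer.
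\end{definition}

A job runs for at most $w_j$ time over all machines, so
\begin{equation}\label{eq:marks}
\sum_i|E_i|\le2|\A|+|\B|.
\end{equation}

\begin{theorem}\label{thm:low}
$|\A|+|\B|=\Omega(|\Optnm(J_{lo})|)$.
\end{theorem}
\begin{proof}
Let $P_i$ be the set of jobs parked by $i$, and let $P=\bigcup_iP_i$. This union is disjoint. We use two lemmas, which are proved below. The first charges the jobs of the optimum to marks and parked jobs.

\begin{lemma}\label{lem:lost}
If all jobs of $O\subseteq J_{lo}\setminus(\A\cup\B\cup P)$ can be completed together on machine $i$, then $|O|=O(|E_i|+|P_i|)$.
\end{lemma}

The second charges parked jobs to marks.

\begin{lemma}\label{lem:parked}
$|P_i\setminus(\A\cup\B)|=O(|E_i|)$.
\end{lemma}

By Lemma~\ref{lem:parked} and \eqref{eq:marks}, $|P|=O(|\A|+|\B|)$. Now apply Lemma~\ref{lem:lost} to each machine of $\Optnm(J_{lo})$ and sum. \qed
\end{proof}

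For the rest of the section, fix a machine $i$. Marks, epochs and refusals all refer to $i$, and remaining laxities refer to \elax. Both lemmas rely on two ways of finding a mark.

\begin{proposition}\label{prop:young}
Suppose that at a moment at time $t$, machine $i$ holds a young job, its epoch started at $a$, and its cap is $\theta$. If $W=\min\{\theta,t-a\}$ is finite, then there is a mark in $(t,t+2W]$.
\end{proposition}
\begin{proof}
Suppose not. Then the epoch lasts beyond $t+2W$, so $C_i$ misses $(a,t+2W]$. Throughout $[t,t+W]$, the machine runs young jobs. Each such job $j$ has $w_j\le\theta$ and $w_j\le(t+W-a)/2\le t-a$. Hence $w_j\le W$ and $I_j\subseteq(a,t+2W]$. By Lemma~\ref{lem:srpt}, $j\in\A$. The counter therefore grows by at least $1$ during $[t,t+W]$. This creates a mark in $(t,t+W]$, a contradiction. \qed
\end{proof}

\begin{proposition}\label{prop:refuse}
If $i$ refuses $j\notin\A$ at time $t$, then there is a mark in $(t,d_j+6w_j]$.
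\end{proposition}
\begin{proof}
Let the epoch start at $a$, and assume that there is no mark in $(t,d_j]$. Then $C_i$ misses $(a,d_j]$. It meets $I_j$ by Lemma~\ref{lem:srpt}, so $j$ is old. In particular $d_j-a<3w_j$.

Since $j$ is refused, the machine holds a young job, or an old job with deadline at most $d_j$. If it held only old jobs from then until $d_j$, it would complete one by $d_j$, creating a mark. So it holds a young job at some time $t'\in[t,d_j]$. Proposition~\ref{prop:young} gives a mark after $t'$ and no later than $t'+2(t'-a)\le d_j+6w_j$. \qed
\end{proof}

\subsection{Proof of Lemma~\ref{lem:lost}}

Write $\ell_j=\ell_{ij}$. By Lemma~\ref{lem:expire}, every $j\in O$ is refused at some moment. Consider its first refusal, and let $t_j$ be the time at which it occurs. We claim that
\begin{equation}\label{eq:fresh}
\ell_{ij}(t_j)\ge\ell_j.
\end{equation}
Indeed, before the first refusal, $i$ accepts $j$ whenever $j$ is free and feasible on $i$. So $j$ does not wait in this state, and it is given only to machines at least as fast for it as $i$. By induction over the updates, $j$ stays feasible on $i$ and $\ell_{ij}(\cdot)$ does not decrease.

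By Lemma~\ref{lem:srpt}, we can fix a mark $p_j\in I_j$. Let $N_j=[r_j-2w_j,d_j+6w_j]$. Call $j$ \emph{separated} if there is a mark $q\in N_j$ with $|p_j-q|>\ell_j/4$.

\paragraph{Separated jobs.}
Fix scales for $E_i$ as in Lemma~\ref{lem:net}, and let $e$ be the mark that it gives for $p_j$ and $q$. Since $|p_j-q|\le7w_j$, we have $\operatorname{dist}(e,I_j)\le3s_e$, $\ell_j<8s_e$ and $s_e<14w_j$. So $j$ is $14$-present at $(e,s_e)$. By Lemma~\ref{lem:present}, there are $O(|E_i|)$ separated jobs.

\paragraph{The other jobs.}
If $j$ is not separated, then any two marks in $N_j$ are within $\ell_j/2$ of each other. By \eqref{eq:fresh} and Lemma~\ref{lem:expire}, $j$ is refused at some time $u\ge t_j+\ell_j$. By Proposition~\ref{prop:refuse}, some mark in $N_j$ is later than $u$. Hence \emph{every} mark in $N_j$ is later than $t_j+\ell_j/2$.

This has two consequences. There is no mark in $[r_j-2w_j,t_j]$, so $j$ is young at its first refusal. Also, the first mark $b$ after $t_j$ is at most $p_j$, so
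\begin{equation}\label{eq:b}
b\in I_j\qquad\text{and}\qquad \ell_j/2<b-t_j\le w_j.
\end{equation}

Cut the execution into \emph{segments} at every mark (before the updates at that time) and at every parking by $i$. At most $|E_i|+|P_i|$ segments are followed by a mark. So it suffices to show that $O(1)$ non-separated jobs have their first refusal in any one segment.

Within a segment, the next mark $b$ and the cap $\theta$ are fixed. A young job can only be refused while a young job is held. Once a young job is held, its remaining laxity $v$ can change within the segment only through rule c), which increases it.

First consider the jobs with $w_j>\theta$. Proposition~\ref{prop:young} gives $b-t_j\le2\theta$, so $\ell_j<4\theta$ by \eqref{eq:b}. All these jobs are $4$-present at $(b,\theta)$, and Lemma~\ref{lem:present} bounds their number by $O(1)$.

Now consider the jobs with $w_j\le\theta$. Let $v_j$ be the value of $v$ at the first refusal of $j$. Neither b) nor c) applied, so \eqref{eq:fresh} gives $\ell_j\le v_j<4w_j$. Let $k$ be the one of these jobs with the shortest window. If $j$ is first refused no later than $k$, then $\ell_j\le v_j\le v_k<4w_k$. Otherwise, \eqref{eq:b} gives
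\[ \ell_j<2(b-t_j)\le2(b-t_k)\le2w_k. \]
So all these jobs are $4$-present at $(b,w_k)$, and again there are $O(1)$ of them. \qed

\subsection{Proof of Lemma~\ref{lem:parked}}

Let $j\in P_i\setminus(\A\cup\B)$ be parked at time $t_j$ with remaining laxity $v_j$, where $0<v_j\le w_j$. Immediately afterwards the cap is $v_j/4$. So Proposition~\ref{prop:young} gives a mark $p\in(t_j,t_j+v_j/2]$. By Lemma~\ref{lem:expire}, $j$ is refused at some time $u\ge t_j+v_j$, and Proposition~\ref{prop:refuse} gives a mark $q\in(u,d_j+6w_j]$. Thus $v_j/2<q-p\le7w_j$.

Charge $j$ to the mark $e$ that Lemma~\ref{lem:net} gives for $p$ and $q$. With $s=s_e$, we have
\[ v_j<4s,\qquad w_j>s/14,\qquad |t_j-e|\le5s. \]
Suppose that $j$ and $k$ are both charged to $e$, and that $j$ is parked first.

If they are parked in the same epoch, then $w_k\le v_j/4$. This is less than $s$ and at most $w_j/4$. All windows charged to $e$ are longer than $s/14$, so one epoch charges at most three jobs to $e$.

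If $k$ is parked in a later epoch, then that epoch starts at some time $a\ge t_j$. Since $k$ is young, $t_k\ge a+2w_k>t_j+s/7$. All the parking times lie in an interval of length $10s$, so at most $71$ epochs charge jobs to $e$. Each mark is therefore charged $O(1)$ times. \qed

\section{Putting it all together}\label{sec:final}

\begin{proof}[of Theorem~\ref{thm:pair}]
In $\Optnm(J)$, replace each completed job by the copy that has finite size on its machine. Summing Theorem~\ref{thm:high} over the machines shows that at most $129|\A|$ of these copies have high laxity. Theorem~\ref{thm:low} bounds the rest. \qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:main}]
An online schedule of copies yields an online schedule of the real jobs, much as in \cite{MPSZ24}. At each time, run each unfinished real job on the fastest machine that is running one of its copies. The real job is always at least as far along as each copy, so it is completed if any copy is.

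The randomized algorithm simulates both policies, and follows one of them chosen by a fair coin. Each job has two copies, so it completes at least $(|\A|+|\B|)/4$ jobs in expectation. Theorem~\ref{thm:pair} gives the claim.

For duplicated machines, form two disjoint systems. From a type with $n\ge2$ machines, each system receives $\lfloor n/2\rfloor\ge n/3$. By keeping the machines of each type that complete the most jobs, we see that the non-migratory optimum of one system is at least $|\Optnm(J)|/3$. Run \srpt on one system and \elax on the other. Each job now has three copies, so at least $(|\A|+|\B|)/3$ real jobs are completed. Theorem~\ref{thm:pair}, applied to one system, finishes the proof. \qed
\end{proof}

\section{Algorithms that Do Not Migrate}\label{sec:nonmig}

In this section we prove Theorem~\ref{thm:tight}a).

\subsection{Random Dispatch is $O(\sqrt m)$-Competitive}

Let $k=\lceil\sqrt m\rceil$. On arrival, send each job to one of its $k$ fastest machines, chosen uniformly and independently. Each machine runs the single-machine case of Theorem~\ref{thm:main} on the jobs it receives. It remains to show that, in expectation, $\Omega(|\Optnm|/\sqrt m)$ jobs can be completed on the machines they were sent to.

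We need a sufficient condition for feasibility. As in Section~\ref{sec:struct}, let each job have a single size. Write $j'\prec j$ if $w_{j'}<w_j$, breaking ties by index. If $j'\prec j$ and their windows meet, the \emph{interference} of $j'$ with $j$ is $\phi(j',j)=\min\{1,x_{j'}/\ell_j\}$, read as $1$ if $\ell_j=0$. Otherwise $\phi(j',j)=0$.

\begin{lemma}\label{lem:thin}
Suppose that $n$ jobs are assigned to machines, possibly at random. Suppose that the expected total interference between jobs on the same machine is at most $\gamma n$, where $\gamma\ge1$. Then in expectation at least $n/(4\gamma)$ jobs can be completed on their assigned machines.
\end{lemma}
\begin{proof}
Sample each job independently with probability $\pi=1/(2\gamma)$. Discard a sampled job if the sampled jobs on its machine have total interference at least $1$ with it. In expectation, at least $\pi n-\pi^2\gamma n=n/(4\gamma)$ jobs remain. Schedule them with priority order $\prec$. By induction along $\prec$, each job $j$ is delayed by at most $\ell_j$, so it is completed. \qed
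\end{proof}

Call a set of low-laxity jobs \emph{sparse} if $O(1)$ of them are $2$-present at any one pair $(t,s)$. By Lemma~\ref{lem:present}, the low-laxity jobs completed on one machine form a sparse set.

\begin{lemma}\label{lem:sparse}
If $S$ is sparse, then $\sum_{j\in S}\phi(j',j)=O(1)$ for every job $j'$.
\end{lemma}
\begin{proof}
For $h\ge0$, consider the jobs $j\in S$ with $\phi(j',j)>0$ and $2^hw_{j'}\le\max\{w_{j'},\ell_j\}<2^{h+1}w_{j'}$. They are $2$-present at $(r_{j'},2^hw_{j'})$, so there are $O(1)$ of them. Each contributes at most $2^{-h}$. \qed
\end{proof}

Let $O_1$ be the set of jobs that $\Optnm$ completes on one of their $k$ fastest machines, and let $O_2$ be its other completed jobs. In expectation, $|O_1|/k$ jobs of $O_1$ are sent to their machine in $\Optnm$, and all of these can be completed.

For $O_2$, keep only the jobs of the $k$ machines that complete the most jobs of $O_2$. Their number is $n\ge k|O_2|/m$. Give each its size in $\Optnm$, which is at least its size on any machine it can be sent to. Fix one of the $k$ kept machines. By Lemma~\ref{lem:sparse}, any job has total interference $O(1)$ with the low-laxity jobs of this machine. The jobs of this machine that interfere with a high-laxity job $j$ all run in an interval of length $3w_j$, so their total interference with $j$ is at most $3w_j/\ell_j\le4$.

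Hence the total interference among all $n$ jobs is $O(kn)$. Two jobs are sent to the same machine with probability at most $1/k$. By Lemma~\ref{lem:thin}, $\Omega(n)=\Omega(|O_2|/\sqrt m)$ jobs can be completed in expectation. One of $O_1$ and $O_2$ contains half of $\Optnm$, which proves the upper bound. \qed

\subsection{An $\Omega(\sqrt m)$ Lower Bound}

Let $K$ be the largest integer with $K^2+K\le m$. Put $T=(K^2+1)^K$ and $L=K(2K)^T$. We first analyze a game. An \emph{offer} consists of a machine and an integer \emph{level} in $[0,L]$. In each round, the adversary makes $K$ offers on distinct machines, and the player picks at most one. At the end, the adversary names an integer $\tau\in[0,L]$. Offers of level at most $\tau$ \emph{win}, and the others \emph{lose}.

\begin{lemma}\label{lem:game}
For every randomized player, there are a fixed sequence of at most $T$ rounds and a fixed $\tau$ such that at least $K^2$ machines have a winning offer, while the expected number of machines on which the player picked a winning offer is at most $2K$.
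\end{lemma}
\begin{proof}
The adversary keeps lists $W_1,\dots,W_K$ of offers, initially empty. It also keeps disjoint open intervals $Z_1,\dots,Z_K$, ordered from left to right, which initially split $(0,L)$ equally. Let $\mu_g=g+|W_1|+\dots+|W_g|$.

In a round, the $g$-th offer is on machine $\mu_g$, and its level is the midpoint of $Z_g$. Some offer, say the $h$-th, is picked with probability at most $1/K$. The adversary then does the following:
\begin{itemize}
\item It appends this offer to $W_h$, and empties $W_{h+1},\dots,W_K$.
\item For $g<h$, it replaces $Z_g$ by its left half.
\item It splits the right half of $Z_h$ into $K$ equal parts, and takes the first $K-h+1$ as the new $Z_h,\dots,Z_K$.
\end{itemize}
It stops when the lists hold $K^2$ offers in total, and sets $\tau=\inf Z_K$. The vector $(|W_1|,\dots,|W_K|)$ increases lexicographically, so there are at most $T$ rounds. By the choice of $L$, all levels and endpoints are integers. The adversary uses only probabilities, so the sequence is fixed.

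The following invariants hold for all $g$:
\begin{enumerate}[(i)]
\item No past offer has its level in $Z_g$.
\item Every offer in $W_g$ has level at most $\inf Z_g$.
\item Every past offer of level at most $\inf Z_g$ lies in $W_1\cup\dots\cup W_g$, or is on one of the machines $\mu_1,\dots,\mu_{g-1}$.
\end{enumerate}
The first two are immediate. For (iii), note that a round does not change $\mu_1,\dots,\mu_{h-1}$. If $g<h$, then $\inf Z_g$ is unchanged, and the only new offers to consider have index less than $g$. If $g\ge h$, then the new $\inf Z_g$ lies in the old $Z_h$. By (i), the older offers to consider have level at most the old $\inf Z_h$, so (iii) for $h$ covers them. The new offers to consider are on $\mu_1,\dots,\mu_{h-1}$ or have just joined $W_h$.

By (ii), all $K^2$ listed offers win. If the $n$-th offer in the concatenation of the lists lies in $W_g$, then it is on machine $g+n-1$, so their machines are distinct. The player picked at most $K^2/K=K$ of them in expectation. By (iii), all other winning offers are on $K-1$ machines. \qed
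\end{proof}

Fix a non-migratory algorithm. We build $m$ nested \emph{stages}, each of which plays the game once. Rescale time so that the current stage occupies $[0,1]$, and let $\eta\le1/(8T)$ be a parameter of the stage. Round $t=0,1,\dots$ is a single job with window $[t/(4T),1]$. If the round has an offer of level $z$ on machine $i$, then the job has laxity $\eta^{z+1}$ on $i$. Its other sizes are $\infty$.

The algorithm \emph{picks} an offer if it runs the job on that machine before time $(t+1)/(4T)$. It picks at most one offer, and it can complete the job only on the picked machine. Apply Lemma~\ref{lem:game} to this player, with the earlier stages fixed. Place the next stage in $[\frac12,\frac12+\eta^{\tau+1}]$.

We choose the parameters $\eta$ from the last stage to the first. Since $\tau\le L$, the later parameters determine a number $\lambda>0$ such that, however the games go, every later job has size at least $\lambda$ times the length of the next stage. Take $\eta<\lambda$. Then a job placed on a losing offer has laxity at most $\eta^{\tau+2}$, which is smaller than the size of any later job.

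The optimum completes $K^2$ jobs per stage on distinct machines, using winning offers. These jobs have enough laxity to pause for the whole of the next stage. So $|\Optnm|\ge K^2m$.

A machine of the algorithm completes at most one job per stage, since sizes exceed half the length of the stage. If it completes a job on a losing offer, then it completes no job of a later stage. So the algorithm completes at most $m$ jobs on losing offers, and in expectation at most $2Km$ on winning offers. Its ratio is at least $K^2/(2K+1)=\Omega(\sqrt m)$. \qed

\section{Competing with a Migratory Optimum}\label{sec:mig}

\subsection{Proof of Theorem~\ref{thm:tight}b)}

For the upper bound we use a reduction that \cite{KK26} uses offline. Give each job the size $\min_ix_{ij}$. With these sizes, the jobs of $\Opt$ can be completed on $m$ identical machines. By \cite{KP01}, a $1/(6m)$ fraction of them can be completed on one machine. Run the single-machine case of Theorem~\ref{thm:main}, executing each job on its fastest machine. This is non-migratory and $O(m)$-competitive.

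For the lower bound, let
\[ K=2m^2,\qquad B=K+1,\qquad N=B^m,\qquad \eta=(N4^N)^{-m},\qquad \delta=\eta/2. \]
There is one \emph{fast} machine of speed $1$, and $m-1$ \emph{slow} machines of speed $1-\delta$. A job with window length $w$ and \emph{allowance} $\sigma<w$ has size $w-\delta\sigma$. If such a job is completed, then it spends at most $\sigma$ of its window off the fast machine, and at most $\delta\sigma$ of its window not running. Conversely, it is completed if it never waits and spends at most $\sigma$ time on slow machines.

\paragraph{The instance.}
There are $m$ nested stages of $m$ rounds each. The first stage occupies an interval of length $1$. To describe a stage, rescale time so that it occupies $[1-4^N,1]$, and set $a=0$. In round $u=1,\dots,m$, put $c=B^{m-u}$ and $e=a+Bc$. At time $1-4^e$, release $K$ jobs, one for each \emph{index} $z\in\{a,a+c,\dots,a+(K-1)c\}$. The job of index $z$ has
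\[ \text{deadline } z/N\qquad\text{and}\qquad\text{allowance } 4^{z+c}\le4^{e-1}. \]
Thus a larger allowance comes with a later deadline.

The adversary declares one of these jobs \emph{good}, as described below, and sets $a$ to its index $z$. The jobs of the round with smaller index are \emph{early}, and those with larger index are \emph{late}. The next round has exponent $e=z+c$. So the intervals $[a,e)$ are nested, and $e$ strictly decreases. If $a^*$ is the final value of $a$, then the next stage occupies $[a^*/N,(a^*+1)/N]$. Every good deadline is at most $a^*/N$, and every late deadline is at least $(a^*+1)/N$.

In the original units, the interval left after the last stage has length $\eta$. All allowances are at most $1$, so a completed job spends at most $\eta/2$ of its window not running. Call a job \emph{alive} if it runs for at least $\eta/2$ during the first $\eta$ time units of its window. Only alive jobs are completed, at most $2m$ jobs of a round are alive, and being alive does not depend on later releases. The adversary declares good a job that is alive with probability at most $2m/K=1/m$. This defines a fixed instance.

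\paragraph{The optimum.}
For $u<m$, run the good job of round $u$ on the fast machine until the next round is released at time $1-4^{z+c}$, and then on the $u$-th slow machine. Its deadline is less than $1$, so it stays within its allowance $4^{z+c}$. Run the good job of round $m$ entirely on the fast machine. All good jobs finish by the start of the next stage. Hence $|\Opt|\ge m^2$.

\paragraph{The algorithm.}
It completes at most $m^2/m=m$ good jobs in expectation. The window of every late job contains the final interval of length $\eta$, and a completed one runs for at least half of that interval. So at most $2m$ late jobs are completed.

Finally, let $j$ be early, and let $j'$ be another job of the same stage, from the same or a later round. Let $e$ be the exponent of the round of $j'$. Both allowances are at most $4^{e-1}$. Indeed, if $j$ is from an earlier round, then its value $z+c$ is at most the good index of that round, which is less than $e$. Both windows contain $[1-4^e,0]$, whose length exceeds $2\cdot4^{e-1}$. At every time one of the two jobs is off the fast machine, so they cannot both be completed. Thus at most one early job per stage is completed.

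In total the algorithm completes at most $4m$ jobs in expectation, so its ratio is at least $m/4$. \qed

\subsection{Proof of Theorem~\ref{thm:tight}c)}

The upper bound follows from Theorem~\ref{thm:main} and the next lemma. As in \cite{KK26}, the proof combines separators with matchings of jobs that run during a common interval. Our separators are taken in the tree of dyadic intervals, so they separate in time and scale at once.

\begin{lemma}\label{lem:gap}
Under restricted assignment, $|\Opt|=O(\log m)\cdot|\Optnm|$.
\end{lemma}
\begin{proof}
First consider the high-laxity jobs completed by $\Opt$. Let $y_{ij}$ be the fraction of $j$ performed on $i$, and assign $j$ to $i$ with probability $y_{ij}$, independently. The expected interference with $j$ on its machine is at most
\[ \sum_iy_{ij}\sum_{j':\,\phi(j',j)>0}\frac{y_{ij'}x_{j'}}{\ell_j}\le\frac{3w_j}{\ell_j}\le4. \]
By Lemma~\ref{lem:thin}, a constant fraction of these jobs can be completed without migration.

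Now consider the low-laxity jobs completed by $\Opt$. Take a randomly shifted grid of half-open dyadic intervals, one of which contains the whole time horizon. With probability at least $1/2$, the window $I_j$ lies in a dyadic interval $Q_j$ with $2w_j\le|Q_j|<4w_j$. Fix a shift for which this holds for at least half of the jobs. Keep those jobs, and let $n$ be their number. The \emph{region} $R_j$ is the set of dyadic intervals $Q\subseteq Q_j$ that meet $I_j$ and have $|Q|\ge\ell_j$. If $Q\in R_j$, then so is every dyadic interval between $Q$ and $Q_j$.

The jobs whose regions contain a given $Q$ are $4$-present at $(\inf Q,|Q|)$. Let $\kappa=384$. By Lemma~\ref{lem:present}, any $h$ of them use at least $h/\kappa$ machines in $\Opt$. So there are at most $\kappa m$ of them. By Hall's theorem, they can be assigned to machines on which their size is finite, with at most $\kappa$ per machine.

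We split the jobs into clusters recursively. Given a non-empty family $F$ of jobs, choose a minimal dyadic interval $Q$ that contains $Q_j$ for more than half of the jobs in $F$. The jobs of $F$ with $Q\in R_j$ form a \emph{cluster} of \emph{rank} $\lfloor\log_2|F|\rfloor$. Recurse on three subfamilies of the other jobs: those with $Q_j$ in the left half of $Q$, those with $Q_j$ in the right half, and the rest.

Each subfamily has at most $|F|/2$ jobs. A region from the third contains no subinterval of $Q$, so regions from different subfamilies are disjoint. Ranks strictly decrease in the recursion. Hence there are at most $n/2^h$ clusters of rank $h$, and jobs in different clusters of one rank have disjoint regions. The ranks with $2^h\ge4\kappa m$ contain at most $n/2$ jobs in total. So some rank contains $\Omega(n/\log m)$ jobs.

Assign each cluster of this rank by Hall's theorem. On each machine, every dyadic interval then belongs to at most $\kappa$ regions. We claim that the jobs of each machine form a sparse set. Let $j$ be $2$-present at $(t,s)$, and let $s'$ be the power of two in $[2s,4s)$. Take the dyadic interval of length $\min\{|Q_j|,s'\}$ that contains the point of $I_j$ nearest to $t$. It belongs to $R_j$, has length in $[s,4s)$, and is within $2s$ of $t$. There are $O(1)$ such intervals, which proves the claim. By Lemmas~\ref{lem:sparse} and~\ref{lem:thin}, a constant fraction of the assigned jobs can be completed. \qed
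\end{proof}

For the lower bound, we may assume $m\ge4$. Let $D$ be the largest even integer with $M=2^D\le m$, and identify $M$ machines with the vertices of the $D$-dimensional hypercube. (Hypercubes also appear in the offline lower bound of \cite{KK26}.) We generate a random instance by recursive calls, starting at depth $0$ with the whole cube and any time interval.

A call at depth $h<D/2$ has a subcube $X$ and an interval $I$. For each edge of $X$, it releases a job with window $I$ and zero laxity, which can run only on the two endpoints of that edge. It then chooses one of the $D-h$ directions of $X$ uniformly and independently, and \emph{cuts} all edges in that direction. This splits $X$ into $X_0$ and $X_1$. It recurses on $X_0$ with the middle third of $I$, and on $X_1$ with the last third. Calls at depth $D/2$ do nothing.

In each call, the optimum completes the $|X|/2$ new jobs whose edges are cut in that call. It runs them on $X_1$ for the first two thirds of $I$, and on $X_0$ for the last third. This leaves each recursive call its whole subcube. So $|\Opt|\ge DM/4$.

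Now consider any algorithm. A completed job whose edge is cut in the call $(X,I)$ must run on machines of $X$ throughout the first third of $I$. At most $|X|$ jobs do so, and they are determined independently of the direction chosen in this call. So in expectation at most $|X|/(D-h)\le2|X|/D$ of them are cut. Over all calls this gives at most $M$ jobs. A completed job whose edge is never cut runs on a subcube $X$ of depth $D/2$ throughout the interval of that subcube. There are at most $|X|$ such jobs for each $X$, and so at most $M$ in all. The algorithm completes at most $2M$ jobs in expectation, so its ratio is at least $D/8=\Omega(\log m)$. \qed

\end{document}
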